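\documentclass[12pt, twoside, letterpaper]{amsart}
\usepackage{amsmath, amssymb, geometry, hyperref}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\vt}{\vartheta}

\begin{document}
\title[Forward performance processes in incomplete markets]{A Widder theorem for forward performance processes in incomplete markets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We classify the forward performance processes in factor form in an incomplete market with mean-reverting factors. Under bounds on the relative risk aversion and on the volatility of the marginal utility, we prove that they are in one-to-one correspondence with the compactly supported probability measures on $(0,\infty)$, and that they are exactly the long-horizon limits of classical indirect utilities. The homothetic criteria correspond to Dirac measures.
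\end{abstract}
\maketitle

\section{Introduction}

A forward performance process (FPP) is a random utility that evolves in such a way that a single strategy is optimal for every horizon, see \cite{MZ09} and \cite{HH07}. If the market is driven by a diffusion $Y$ of stochastic factors, the natural FPPs have the factor form $U(t,x,Y_t)$. The function $U$ then has to solve a degenerate, fully nonlinear Hamilton-Jacobi-Bellman (HJB) equation for all $t\geq0$, in the ill-posed direction. Describing such functions in an incomplete market is an open problem, discussed in \cite{Zar09}, \cite{NT17}, \cite{SSZ16}, and \cite{ASS20}. We solve it for mean-reverting factors of any dimension, in the class of FPPs whose relative risk aversion is bounded away from zero and infinity and whose marginal utility has bounded volatility. Theorem \ref{thmMain} shows that the investor eventually behaves like a power investor with a random risk tolerance. The law of this risk tolerance determines the FPP, and every compactly supported law on $(0,\infty)$ occurs.

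Earlier results on factor-form criteria need either a linearization or homotheticity. Time-monotone FPPs are classified in \cite{MZ10} and \cite{BRT09} by Widder's theorem on positive solutions of the backward heat equation. This is extended to complete factor markets in \cite{NT17}. In incomplete markets, homothetic criteria are treated in \cite{NZ14}, \cite{NT17}, and \cite{ASS20} by a distortion transformation, and in \cite{LZ17}, whose model we adopt, by ergodic backward equations; see \cite{BKMS26} for recent developments. For general preferences, \cite{SSZ16} gives expansions in slow and fast factors, assuming that a solution exists. The constructions in \cite{EM13} and \cite{AS20} go beyond homothetic criteria but do not produce the factor form. To our knowledge, when the Sharpe ratio depends on an unhedgeable diffusion factor, even the existence of a non-homothetic FPP in factor form was not known.

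Our starting point is the key idea of Mostovyi \cite{Mos21}, see also \cite{MS19}: a perturbation of the market is a change of num\'eraire, so the primal and dual optimizers of one market can be carried to another, where they bound the indirect utility from both sides. We apply this to a displacement of the initial value of the factor. Working under the measure of Kramkov and S\^irbu \cite{KS06}, we turn the two-sided bound into an estimate for marginal utilities whose constant does not depend on the horizon. The same comparison, made between an arbitrary FPP and the homothetic ones, replaces the superposition principle of the linear theory.

Several other ideas are borrowed. Describing an FPP through its optimal wealth and deflator is the viewpoint of \cite{EM13}. Our existence argument adjusts welfare weights as in \cite{Neg60}, one step of the uniqueness argument is modeled on the aggregation of homothetic consumers in \cite{Eis61}, and we use the coupling of \cite{LR86}. Entire solutions of nonlinear parabolic equations have been indexed by measures in \cite{HN01}, for the Fisher-KPP equation, and in \cite{GS24}, for Burgers' equation.

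Section \ref{secModel} describes the model. Section \ref{secDual} develops the dual characterization, and section \ref{secStab} contains the horizon-free estimates. We study the long-run behavior of an FPP in section \ref{secLong} and prove the classification in section \ref{secClass}.

\section{Model}\label{secModel}
Let $W=(W^1,W^2)$ be the canonical Brownian motion in $\R^d\times\R^k$ on the Wiener space $(\Omega,\PP)$. Its filtration $(\mathcal F_s)_{s\geq0}$ is given the natural augmentation of \cite{NN11}, so that every positive martingale with mean one is the density process of a probability measure on $\mathcal F_\infty$. The interest rate is zero. The factor $Y=Y^y$ and the normalized returns $R$ of $d$ risky assets follow
\[
dY=b(Y)\,ds+\kappa_1dW^1+\kappa_2dW^2,\quad Y_0=y\in\R^k,\qquad dR=\lambda(Y)\,ds+dW^1 .
\]
We write $\kappa=(\kappa_1,\kappa_2)$ and denote the generator and the semigroup of $Y$ by $\cL$ and $(P_s)$. A wealth process is $X=x\mathcal E(\int\pi\,dR)$, where $x>0$, the portfolio $\pi$ is predictable and locally square integrable, and $\mathcal E$ is the stochastic exponential.

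\subsection{Forward performance processes}
By a utility we mean a strictly increasing, strictly concave $C^1$ function on $(0,\infty)$ that satisfies the Inada conditions. We use the formulation by self-generation, as in \cite{Zit09}.

\begin{Definition}
An FPP in factor form is a continuous function $U(t,x,y)$ on $[0,\infty)\times(0,\infty)\times\R^k$ which is a utility in $x$, satisfies $|U(t,1,y)|\leq C_Te^{C_T|y|}$ for $t\leq T$, and is such that
\begin{equation}\label{selfGen}
U(t,x,y)=\sup_{X_0=x}\E\left[U(T,X_{T-t},Y^y_{T-t})\right],\qquad 0\leq t\leq T<\infty .
\end{equation}
Two FPPs are \emph{equivalent} if their derivatives $U_x$ agree up to a constant factor.
\end{Definition}

Equivalent FPPs lead to the same decisions. Relation \eqref{selfGen} is the dynamic programming form of the HJB equation
\[
U_t+\cL U-\frac{|\lambda U_x+\kappa_1^\top\nabla_yU_x|^2}{2U_{xx}}=0,\qquad t\geq0,
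\]
but it requires no further smoothness. We encode $U$ by its \emph{profile} $F$, the inverse marginal utility in logarithmic coordinates:
\[
U_x\big(t,e^{F(t,w,y)},y\big)=e^{-w},\qquad w\in\R .
\]
Each equivalence class has exactly one profile that is \emph{normalized} by $F(0,0,0)=0$.

\subsection{Technical assumptions}
The first assumption is in force throughout.

\begin{Assumption}\label{asMarket}
The function $b$ is Lipschitz, and for some $b_0>0$,
\[
(b(y)-b(y'))\cdot(y-y')\leq-b_0|y-y'|^2,\qquad y,y'\in\R^k.
\]
The matrix $\kappa$ is constant and $\kappa_2$ is invertible. The function $\lambda$ is bounded, Lipschitz, and not identically zero.
\end{Assumption}

Invertibility of $\kappa_2$ says that no combination of the factors can be hedged perfectly. In contrast to \cite{LZ17}, $b_0$ need not be large. We fix an interval $J=[p_-,p_+]\subset(0,\infty)$ and say that a function \emph{has slopes in $J$} if all its difference quotients in $w$ belong to $J$.

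\begin{Assumption}\label{asU}
The profile $F$ has slopes in $J$ and is Lipschitz in $y$, uniformly in $(t,w)$.
\end{Assumption}

For a smooth $U$, this means that the relative risk tolerance $-U_x/(xU_{xx})$ lies in $J$ and that $\nabla_y\log U_x$ is bounded. The bound on the latter is arbitrary.

The letters $C$ and $c$ denote positive constants that depend only on the market and on $J$, unless we indicate otherwise. If $\bar y$ solves $\dot{\bar y}=b(\bar y)$, $\bar y_0=y$, It\^o's formula gives the standard estimates
\begin{equation}\label{contract}
|Y^y_s-Y^{y'}_s|\leq e^{-b_0s}|y-y'|,\qquad \E\exp\left(c|Y^y_s-\bar y_s|^2\right)\leq C,\qquad s\geq0 .
\end{equation}
Likewise, under a measure that gives $W$ a bounded drift, $Y_s/s\to0$ a.s., and the second moment of $Y_s$ is at most a constant multiple of $1+|y|^2$, uniformly in $s$.

\section{Dual characterization}\label{secDual}
\subsection{Change of num\'eraire}
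The logarithm of the num\'eraire portfolio is
\[
n=\int\lambda(Y)\,dW^1+\frac12\int|\lambda(Y)|^2ds .
\]
For $x,z>0$ and a predictable, locally square integrable $\theta=(\theta^1,\theta^2)$, we set
\[
e^\alpha=x\mathcal E\Big(\int\theta^1dW^1\Big),\quad e^\beta=z\mathcal E\Big(\int\theta^2dW^2\Big),\quad X=e^{n+\alpha},\quad Z=e^{-n+\beta}.
\]
Then $X$ is the wealth of the portfolio $\pi=\lambda(Y)+\theta^1$, and $ZX'$ is a local martingale for every wealth process $X'$. We call $(X,Z)$ a \emph{pair} if $XZ$ is a martingale. Its measure $\Q$ has density process $XZ/(xz)$ and gives $W$ the drift $\theta$. We write
\[
\xi=\log X=n+\alpha,\qquad \ell=-\log Z=n-\beta .
\]

The starting point $y$ enters only through $n$, so pairs from different markets can be compared. Given a second pair, marked by tildes, we put
\[
K=\tilde\alpha-\alpha,\qquad L=\tilde\beta-\beta,\qquad K^*=\sup_s(K_s-K_0),\qquad L^*=\sup_s(L_s-L_0).
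\]
By Girsanov's theorem, $e^K$ and $e^L$ are orthogonal continuous positive local martingales under $\Q$. Hence
\begin{equation}\label{maximal}
\Q[K^*\geq a]\leq e^{-a},\quad \Q[L^*\geq a]\leq e^{-a},\quad \frac{d\tilde\Q}{d\Q}\Big|_{\mathcal F_s}=e^{K_s-K_0+L_s-L_0}.
\end{equation}
The same holds for $-K$ and $-L$ with the two measures exchanged.

We say that a pair \emph{fits} a function $\Phi(w,y)$ at time $s$ if $\xi_s=\Phi(\ell_s,Y_s)$. Suppose that $\tilde\Phi$ has slopes in $J$ and that the second pair fits $\tilde\Phi$ at time $s$. Then $\tilde\xi_s=\tilde\Phi(\ell_s,\tilde Y_s)+r(\tilde\ell_s-\ell_s)$ for a $J$-valued random variable $r$, that is,
\begin{equation}\label{star}
K_s+rL_s=(r-1)(\tilde n_s-n_s)+\tilde\Phi(\ell_s,\tilde Y_s)-\xi_s .
\end{equation}
This leads us to the function
\[
\eta(v_1,v_2)=\min_{r\in J}|v_1+rv_2| .
\]
The constant in the next lemma does not depend on $T$.

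\begin{Lemma}\label{lemStab}
Consider two pairs on $[0,T]$ with $L_0=0$, and let $\eta_T=\eta(K_T,L_T)$. Then
\begin{align}
K_0^2\wedge1+\E^\Q\left[(K_T^2+L_T^2)\wedge1\right]&\leq C\big(\E^\Q[\eta_T^2\wedge1]+\E^{\tilde\Q}[\eta_T^2\wedge1]\big),\label{stab1}\\
K_0^2&\leq C\big(\E^\Q[\eta_T^2]+\E^{\tilde\Q}[\eta_T^2]\big).\label{stab2}
\end{align}
\end{Lemma}
\begin{proof}
We have $\E^\Q e^{K_T}\leq e^{K_0}=\E^\Q e^{K_T+L_T}$ and $\E^\Q e^{L_T}\leq1$. With
\[
\bar\Q=\frac{\Q+e^{K_0}\tilde\Q}{1+e^{K_0}},\qquad \psi(v)=\frac{(e^{v_1}-1)(e^{v_2}-1)}{1+e^{v_1+v_2}},
\]
this gives $\E^{\bar\Q}\psi(K_T,L_T)\geq0$. If $v_1v_2\geq0$, then $|v|\leq C\eta(v)$ and $0\leq\psi(v)\leq|v|^2\wedge1$. If $v_1v_2<0$, then
\[
-\psi(v)\geq\tfrac12(1-e^{-|v_1|})(1-e^{-|v_2|})\quad\text{and}\quad |v|\leq C\big(|v_1|\wedge|v_2|+\eta(v)\big).
\]
Thus $\psi^+\leq C(\eta^2\wedge1)$ and $|v|^2\wedge1\leq C(\eta^2\wedge1+\psi^-)$ everywhere, and so
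\[
\E^{\bar\Q}\left[(K_T^2+L_T^2)\wedge1\right]\leq C\,\E^{\bar\Q}[\eta_T^2\wedge1].
\]
Since $\tanh(K_0/2)=\E^{\bar\Q}\tanh((K_T+L_T)/2)$, the bound on $K_0^2\wedge1$ follows. If $|K_0|\leq1$, then $\Q\leq(1+e)\bar\Q$, and both assertions hold.

If $|K_0|>1$, both right-hand sides are bounded away from zero, which gives \eqref{stab1}. Further, $K_0\geq-\eta_T-K^*-p_+L^*$, so that $K_0\geq-\E^\Q\eta_T-1-p_+$ by \eqref{maximal}. By symmetry, $K_0\leq\E^{\tilde\Q}\eta_T+1+p_+$, and \eqref{stab2} follows.
\end{proof}

\begin{Lemma}\label{lemEnergy}
Let $\Phi$ have slopes in $J$ and satisfy $|\Phi(w,y)-\Phi(w,y')|\leq A+a|y-y'|$ for all $w,y,y'$. If a pair fits $\Phi$ at time $s$, then
\[
2\,\E^\Q\Big[\log\frac{d\Q}{d\PP}\Big|_{\mathcal F_s}\Big]=\E^\Q\int_0^s|\theta_t|^2dt\leq C(1+s+A+a^2).
\]
\end{Lemma}
\begin{proof}
The equality is standard. Take the given pair as the second one. As the first, take the pair with $\theta=0$ and the same initial values, whose measure is $\PP$. By \eqref{star},
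\[
K_s+rL_s=H:=\Phi(\ell_0+n_s,Y_s)-n_s-\xi_0 .
\]
With $H_0=\Phi(\ell_0,\bar y_s)-\xi_0$ and $\Theta=a|Y_s-\bar y_s|+(1+p_+)|n_s|$, we have $|H-H_0|\leq A+\Theta$. Since $H\leq K^*+p_+L^*$, we get $H_0\leq1+p_++A+\E\Theta$.

Let $K_*=-\inf K$ and $L_*=-\inf L$, whose $\Q$-means are at most one, and let $c_1=\max(1,1/p_-)$. The density $D=e^{K_s+L_s}$ satisfies $\log D\leq c_1(H+K_*+p_+L_*)$. Therefore
\[
\log D\leq\log\big(e^{2c_1\Theta}/D\big)+2c_1(H_0+A+K_*+p_+L_*).
\]
By Jensen's inequality, $\E^\Q\log D\leq\log\E e^{2c_1\Theta}+C(1+A+\E\Theta)$. We conclude by \eqref{contract} and the boundedness of $\lambda$.
\end{proof}

\subsection{Finite horizon}
We use the following form of \cite[Theorem 3.2]{Mos15}. Let $\mathcal C$ and $\mathcal D$ be mutually polar sets of nonnegative random variables, each with a strictly positive element. Consider a random utility $U$ with conjugate $V$, such that $u(x)=\sup_{g\in x\mathcal C}\E U(g)>-\infty$ and $\inf_{h\in z\mathcal D}\E V(h)<\infty$ for all $x,z>0$. Then $u$ is a utility, and for $z=u'(x)$ the optimizers exist and satisfy $h=U'(g)$ and $\E[gh]=xz$. By \cite[Proposition 3.1]{KS99}, we may take for $\mathcal C$ and $\mathcal D$ the solid hulls of the terminal values of nonnegative wealth processes and of supermartingale deflators that start at one.

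\begin{Lemma}\label{lemFinite}
Let $U_T(x,y)$ be continuous and a utility in $x$, with $|U_T(1,y)|\leq Ae^{A|y|}$. Suppose that its profile $\Phi$ has slopes in $J$, is $A$-Lipschitz in $y$, and $|\Phi(0,0)|\leq A$. Set
\[
u(t,x,y)=\sup_{X_0=x}\E\left[U_T(X_{T-t},Y^y_{T-t})\right],\qquad t\in[0,T].
\]
\begin{enumerate}
\item[(i)] The function $u$ is continuous and is a utility in $x$. Its profile $F$ is continuous and has slopes in $J$. For $x\in[1/A,A]$, we have $|u(t,x,y)|\leq C'e^{C'|y|}$, where $C'=C'(A,T)$.
\item[(ii)] For every $(t,w,y)$, exactly one pair with $\ell_0=w$ fits $\Phi$ at time $T-t$. It satisfies
\begin{equation}\label{charac}
\xi_s=F(t+s,\ell_s,Y_s)\quad\text{for all }s.
\end{equation}
Given $\mathcal F_s$, its continuation is the pair associated with $(t+s,\ell_s,Y_s)$.
\item[(iii)] Along this pair, $u(t+s,X_s,Y_s)$ is a martingale, and $u$ satisfies \eqref{selfGen} for all horizons in $[0,T]$.
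\end{enumerate}
\end{Lemma}
\begin{proof}
{\it Step 1: existence.} The conjugate of $U_T$ satisfies $V(z,y)\leq C'e^{C'|y|}(1+z^{-p_+})$. Constant wealth and the deflator $ze^{-n}$ show that the theorem quoted above applies, and they give the bound on $u$. Let $z=e^{-w}=u_x(t,x,y)$, and let $g,h>0$ be the optimizers. Write $\E[gh|\mathcal F_s]=xz\mathcal E(\int\theta\,dW)_s$ and consider the pair defined by $(x,z,\theta)$. At the terminal time, $XZ=gh$, so that
\[
\E^\Q[g/X]=\E[gZ]/(xz)\leq1,\qquad \E^\Q[X/g]=\E[Xh]/(xz)\leq1 .
\]
Hence $X=g$ and $Z=h$. The pair fits $\Phi$, and $\xi_0=F(t,w,y)$. Uniqueness follows from \eqref{star} and \eqref{stab1}.

{\it Step 2: slopes.} Let a second pair in the same market fit $\tilde\Phi\geq\Phi$. By \eqref{star}, the terminal values of $K$ and $L$ are not both negative. By Tanaka's formula and orthogonality, $(1-e^K)^+(1-e^L)^+$ is a bounded $\Q$-submartingale. It vanishes at the terminal time, and so at time $0$. Thus $\tilde F(t,w',y)\geq F(t,w,y)$ whenever $w'>w$. Shifting $\Phi$ in $w$, or adding a constant to it, has the same effect on $F$. Choosing $\tilde\Phi=\Phi(\cdot+h,\cdot)-p_-h$ and $\tilde\Phi=\Phi(\cdot-h,\cdot)+p_+h$ with $h\geq0$, we find that $F$ has slopes in $J$.

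{\it Step 3: continuity.} Let $(t_j,y_j)\to(t,y)$ with $w$ fixed, and set $\theta=0$ after the horizon of each pair. Identity \eqref{star}, with each process taken at its own horizon, shows that the terminal values of $\eta(K,L)$ tend to $0$ in $\PP$-probability. The densities are uniformly integrable by Lemma \ref{lemEnergy}. By \eqref{stab1}, $F(t_j,w,y_j)\to F(t,w,y)$, and the terminal wealths converge in probability. For a small $\eps>0$, the slope condition gives
\[
|U_T(x,y)|\leq C'e^{C'|y|}\left(1+x^{1-\eps}+\partial_xU_T(x,y)^{1-\eps}\right).
\]
As $\E[Xe^{-n}]\leq x$ and $\E Z\leq z$, H\"older's inequality shows that the terminal utilities are uniformly integrable. So $u$ is continuous as well.

{\it Step 4: conditioning.} For almost every history up to time $s$, the continuation of the pair is a pair in the market started at $Y_s$, and it fits $\Phi$. Uniqueness and Step 1 give (ii) and the martingale property. For any wealth process $X'$ with $X_0'=X_0$, concavity and \eqref{charac} give $u(t+s,X'_s,Y_s)\leq u(t+s,X_s,Y_s)+Z_s(X'_s-X_s)$. The last term has nonpositive mean, which proves (iii).
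\end{proof}

Let $\cS$ be the set of continuous functions $F$ on $[0,\infty)\times\R\times\R^k$ that satisfy Assumption \ref{asU} and admit, for every $(t,w,y)$, a pair on $[0,\infty)$ with $\ell_0=w$ and \eqref{charac}. This pair is unique, and we call it the \emph{characteristic} of $F$ from $(t,w,y)$. By Lemma \ref{lemFinite}, the profile of every FPP that satisfies Assumption \ref{asU} is in $\cS$. The converse is Lemma \ref{lemConverse}.

Let $\cS_T$ be the set of profiles on $[0,T]$ given by Lemma \ref{lemFinite} when $U_T$ does not depend on $y$. They describe the classical indirect utilities.

\section{Stability analysis}\label{secStab}
We now regard a change of $y$ as a perturbation of the market.

\begin{Lemma}\label{lemBounds}
For every $F$ in $\cS$ or in $\cS_T$, and $h\in(0,1]$, we have
\begin{align}
|F(t,w,y)-F(t,w,y')|&\leq C\log(1+|y-y'|),\label{lipY}\\
|F(t+h,w,y)-F(t,w,y)|&\leq C\big(\sqrt h+h|y|\big),\label{holT}
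\end{align}
and every characteristic satisfies $|\theta|\leq C$. The constant depends neither on $F$ nor on $T$.
\end{Lemma}
\begin{proof}
Let $e$ be the supremum of $\E^\Q\int_0^1|\theta|^2ds$ over the characteristics of $F$, with $\theta=0$ after a finite horizon. It is finite by Lemma \ref{lemEnergy}, applied at time $1$ if $F\in\cS$ and at the horizon if $F\in\cS_T$. By Lemma \ref{lemFinite}(ii), also $\E^\Q\int_j^{j+1}|\theta|^2ds\leq e$ for every $j$.

Compare the characteristics from $(t,w,y)$ and $(t,w,y')$, and put $\delta=|y-y'|$. By \eqref{contract}, $|\lambda(\tilde Y_s)-\lambda(Y_s)|\leq C\min(1,\delta e^{-b_0s})$. We split the integrals in $\tilde n_s-n_s$ into unit intervals. Under each of $\Q$ and $\tilde\Q$, and for every $s$, this gives
\[
\|\tilde n_s-n_s\|_{L^2}\leq C(1+\sqrt e)\sum_{j\geq0}\min(1,\delta e^{-b_0j})\leq C(1+\sqrt e)\log(1+\delta).
\]
The remaining term in \eqref{star} is $F(t+s,\ell_s,\tilde Y_s)-F(t+s,\ell_s,Y_s)$. It vanishes at the horizon if $F\in\cS_T$, and it tends to zero uniformly as $s\to\infty$ if $F\in\cS$. By \eqref{stab2}, with $M=C(1+\sqrt e)\geq1$,
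\[
|F(t,w,y)-F(t,w,y')|\leq M\log(1+\delta)\leq M\log M+\delta .
\]
Lemma \ref{lemEnergy} with $A=M\log M$ and $a=1$ now gives $e\leq C(1+M\log M)$. The right-hand side is sublinear in $e$, so $e\leq C$. This proves \eqref{lipY}.

Next, compare the characteristic from $(t,w,y)$, as the second pair, with the pair given by $\theta=0$, $\ell_0=w$, and $\xi_0=F(t+h,w,y)$. By \eqref{star} and \eqref{lipY}, $\eta(K_h,L_h)\leq C(|n_h|+|Y_h-y|)$. Since $e\leq C$, its second moment is at most $C(h+h^2|y|^2)$ under both measures. Lemma \ref{lemStab} gives \eqref{holT} and, after conditioning, the following bound along any characteristic:
\[
\E\left[\big((\alpha_{s+h}-\alpha_s)^2+(\beta_{s+h}-\beta_s)^2\big)\wedge1\,\big|\,\mathcal F_s\right]\leq C(h+h^2|Y_s|^2).
\]
Summing over refining partitions and using Fatou's lemma, we get $\E[\int_s^{s'}|\theta|^2dt\,|\,\mathcal F_s]\leq C(s'-s)$ for all $s<s'$. Hence $|\theta|^2\leq C$.
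\end{proof}

\begin{Lemma}\label{lemCompact}
Let $F^j$ be normalized elements of $\cS$, or of $\cS_{T_j}$ with $T_j\to\infty$. Then a subsequence converges locally uniformly to some $F\in\cS$. Along it, for the characteristics from $(0,0,0)$ and every $T$, the law of $\ell^j_T$ under $\Q^j$ converges weakly to the law of $\ell_T$ under $\Q$.
\end{Lemma}
\begin{proof}
Lemma \ref{lemBounds} and the Arzel\`a-Ascoli theorem give a limit $F$ that satisfies Assumption \ref{asU}. Fix $T$ and $(t,w,y)$. Compare the pair with $\ell_0=w$ that fits $F(T,\cdot,\cdot)$ at time $T-t$ with the characteristic of $F^j$. By \eqref{star}, the terminal value of $\eta(K,L)$ is at most $|F^j-F|(T,\ell_{T-t},Y_{T-t})$, which tends to $0$. The densities of the $\Q^j$ are bounded in $L^2(\PP)$, so \eqref{stab1} shows that $K_0\to0$ and that the terminal values of $K$ and $L$ tend to $0$ in probability.

Thus $F$ agrees on $[0,T]$ with the profile given by Lemma \ref{lemFinite}. The pairs for different $T$ are consistent by uniqueness, so $F\in\cS$. Finally, for $t=0$, we have $\ell^j_T\to\ell_T$ and $d\Q^j/d\Q|_{\mathcal F_T}\to1$ in probability, and Scheff\'e's lemma gives the last assertion.
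\end{proof}

\section{Long-run analysis}\label{secLong}
\subsection{Homothetic criteria}
Let $\mathcal B$ be the Banach space of functions $g\in W^{2,k+1}_{loc}(\R^k)$ with $g(0)=0$ for which $\nabla g$ and $\cL g$ are bounded and continuous, with the norm $\|\nabla g\|_\infty+\|\cL g\|_\infty$. We use interior elliptic regularity as in \cite[Chapters 6 and 9]{GT01}. The next lemma collects standard ergodic facts.

\begin{Lemma}\label{lemErgodic}
Let $\vt:\R^k\to\R^{d+k}$ be bounded and locally Lipschitz, and give $W$ the drift $\vt(Y)$, so that $Y$ has the generator $\cL^\vt=\cL+(\kappa\vt)\cdot\nabla$. The constants below may depend on $\|\vt\|_\infty$.
\begin{enumerate}
\item[(i)] The Brownian motions driving $Y^y$ and $Y^{y'}$ can be coupled so that these processes meet at a time $\tau$ with $\E\tau\leq C|y-y'|$. There is a unique invariant law $\mu^\vt$, and it has full support.
\item[(ii)] The map $(g,a)\mapsto\cL^\vt g+a$ is an isomorphism of $\mathcal B\times\R$ onto $C_b(\R^k)$. If $\cL^\vt g+a=h$, then $a=\mu^\vt(h)$. Consequently,
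\begin{equation}\label{lln}
\E\Big|\int_0^sh(Y_t)\,dt-s\mu^\vt(h)\Big|\leq C\|h\|_\infty\big(1+|y|+\sqrt s\big).
\end{equation}
\end{enumerate}
\end{Lemma}
\begin{proof}
Following \cite{LR86}, use the same first component of the driving noise, and reflect the second one in the direction $\kappa_2^{-1}(Y-Y')$. Then $\rho=|Y-Y'|$ has drift at most $C-b_0\rho$ and volatility bounded away from zero. If $\gamma$ and then $M$ are large, $\rho+M(1-e^{-\gamma\rho})$ has drift at most $-1$ before $\tau$. This bounds $\E\tau$. An invariant law exists by the moment bounds, is unique by the coupling, and has full support by ellipticity.

For $h\in C_b$, the coupling shows that $g(y)=\int_0^\infty(\mu^\vt(h)-\E h(Y^y_s))\,ds$ is well defined and $C\|h\|_\infty$-Lipschitz. The process $g(Y)-\int(h(Y)-\mu^\vt(h))\,ds$ is a martingale. Comparing $g$ with the solution of the Dirichlet problem on balls, we get $g-g(0)\in\mathcal B$ and $\cL^\vt g+\mu^\vt(h)=h$. Conversely, if $g\in\mathcal B$ and $\cL^\vt g+a=0$, then $\E g(Y^y_s)=g(y)-as$. The moment bounds force $a=0$, and the coupling forces $g=0$. It\^o's formula gives \eqref{lln}.
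\end{proof}

For $p>0$, we look for a profile $F^p(t,w,y)=pw+f_p(y)-\Lambda(p)t$ with $f_p\in\mathcal B$. Set
\[
\vt_p^1=(p-1)\lambda+\kappa_1^\top\nabla f_p,\quad \vt_p^2=p^{-1}\kappa_2^\top\nabla f_p,\quad \pi_p=\lambda+\vt_p^1,\quad \sigma_p=(\lambda,-\vt^2_p).
\]
By It\^o's formula, the pairs with $\theta=\vt_p(Y)$ are characteristics of $F^p$, provided that
\begin{equation}\label{ergodic}
\cL f_p+\tfrac12|\vt_p^1|^2+\tfrac p2|\vt_p^2|^2+\tfrac{p-1}2|\lambda|^2=\Lambda(p).
\end{equation}
Up to notation, this is the ergodic equation of \cite{LZ17}. We write $\ell^p$ and $\Q^p$ for these characteristics and their measures, and put $\cL_p=\cL^{\vt_p}$ and $\mu_p=\mu^{\vt_p}$. The volatility of $\ell^p$ is $\sigma_p(Y)$. Let $\Pi$ be the orthogonal projection of $\R^{d+k}$ onto $\ker\kappa$.

\begin{Lemma}\label{lemPower}
For every $p>0$, equation \eqref{ergodic} has a unique solution $(f_p,\Lambda(p))\in\mathcal B\times\R$, and this solution is smooth in $p$. Moreover, $\Lambda''>0$, the function $p\mapsto\mu_p(|\Pi\sigma_p|^2)$ is continuous and positive, and, locally uniformly in $p$,
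\begin{equation}\label{clt}
\E^{\Q^p}\left|\ell^p_s-\ell^p_0-\Lambda'(p)s\right|\leq C\big(1+|y|+\sqrt s\big).
\end{equation}
\end{Lemma}
\begin{proof}
Solutions are $C^2$ by interior regularity. The difference $g$ of two solutions satisfies $\cL^\vt g=\mathrm{const}$, where $\vt$ is the average of the two drifts. So Lemma \ref{lemErgodic} gives uniqueness. For $p=1$, the solution is $(0,0)$. The linearization of \eqref{ergodic} in $f_p$ is $\cL_p$. By the implicit function theorem, the set of $p$ with a solution is open, and the solution is smooth in $p$. Locally uniformly in $p\in(0,\infty)$, \eqref{lipY} bounds $\nabla f_p$, and Lemma \ref{lemErgodic}(ii) with $\vt=0$ then bounds $\Lambda(p)$. By interior estimates, this set is also closed. Hence it is $(0,\infty)$.

Denote derivatives in $p$ by dots. From \eqref{ergodic},
\[
\cL_p\dot f_p+\lambda\cdot\vt^1_p+\tfrac12|\lambda|^2-\tfrac12|\vt^2_p|^2=\Lambda'(p),\qquad
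\cL_p\ddot f_p+|\dot\vt^1_p|^2+p|\dot\vt^2_p|^2=\Lambda''(p).
\]
By the first equation, $\ell^p_s+\dot f_p(Y_s)-\Lambda'(p)s$ is a $\Q^p$-martingale with the bounded volatility $(\dot\vt_p^1,p\dot\vt_p^2)(Y)$. This gives \eqref{clt}. By the second, $\Lambda''(p)=\mu_p(|\dot\vt^1_p|^2+p|\dot\vt^2_p|^2)$.

We claim that $\ell^p_s+g(Y_s)-as$ cannot be constant if $g$ is Lipschitz and $a\in\R$. Suppose that it is. As $e^{-\ell^p}$ is a $\PP$-martingale and $\E e^{g(Y_s)}$ stays bounded away from $0$ and $\infty$, we have $a=0$. Then $\E\ell^p_s$ is bounded, whereas $\E\ell^p_s-\ell^p_0\geq\frac12\E\int_0^s|\lambda(Y)|^2dt\to\infty$. This proves the claim.

Taking $g=\dot f_p$, we get $\dot\vt_p\not\equiv0$, so $\Lambda''(p)>0$. Taking $g=f_p/p$, we see that the optimal wealth is not constant, so $\pi_p\not\equiv0$. Since $p\sigma_p+\kappa^\top\nabla f_p=(\pi_p,0)$, we have $p\,\Pi\sigma_p=\Pi(\pi_p,0)$. As $\kappa_2$ is invertible, this vanishes only where $\pi_p$ does. Thus $\mu_p(|\Pi\sigma_p|^2)>0$. Its continuity follows from that of the inverse of the isomorphism in Lemma \ref{lemErgodic}(ii).
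\end{proof}

\begin{Lemma}\label{lemConverse}
Every $F\in\cS$ is the profile of an FPP in factor form.
\end{Lemma}
\begin{proof}
We may suppose that $F$ is normalized. For $i\in\mathbb N$, put $w_i=\Lambda'(1)i$ and $x_i=\exp F(i,w_i,0)$. Compare the characteristic from $(0,0,0)$ with the pair $(e^n,e^{-n})$. By \eqref{maximal} and \eqref{star}, $\E[F(i,n_i,Y_i)-n_i]\leq1+p_+$. So \eqref{clt} for $p=1$ gives $x_ie^{-w_i}\leq e^{C\sqrt i}$. Also, $|\log(x_{i+1}/x_i)|\leq C$ by Lemma \ref{lemBounds}.

Let $U^i$ be the value function on $[0,i]$ for the terminal utility that has the profile $F(i,\cdot,\cdot)$ and vanishes at $x=x_i$. By Lemma \ref{lemFinite}, its profile is $F$, and
\[
U^{i+1}(t,x,y)-U^i(t,x,y)=P_{i-t}g_i(y),\quad t\leq i,\qquad\text{where }g_i=U^{i+1}(i,x_i,\cdot).
\]
Measuring wealth in units of $x_{i+1}$ and utility in units of $x_{i+1}e^{-w_{i+1}}$, we get $|g_i(y)|\leq e^{C\sqrt i+C|y|}$ from Lemma \ref{lemFinite}(i).

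Couple two copies of $Y$ synchronously until time $s-1$, and then as in Lemma \ref{lemErgodic}. They differ at time $s$ with probability at most $Ce^{-b_0s}|y-y'|$. By the Cauchy-Schwarz inequality, $|P_sg_i(y)-\mu_1(g_i)|\leq e^{C\sqrt i-cs+C|y|}$. Hence $U^i-\sum_{j<i}\mu_1(g_j)$ converges locally uniformly. On $[0,i]$, the limit differs from $U^i$ by a continuous function of $(t,y)$ that has exponential growth and is a martingale along $Y$. So the limit is an FPP with profile $F$.
\end{proof}

\subsection{Comparison with homothetic criteria}
Let $F$ belong to $\cS$ or $\cS_T$, let $p\in J'=[p_-/2,2p_+]$, and set $G^p=F-F^p$. This function is $C$-Lipschitz in $y$. Compare the characteristics of $F^p$ (the first pair) and of $F$ (the second pair) from $(t,w,y)$. By \eqref{star},
\begin{equation}\label{alongP}
G^p(t+s,\ell^p_s,Y_s)-G^p(t,w,y)=K_s-K_0+rL_s\leq K^*+p_+L^*,
\end{equation}
and the right-hand side has $\Q^p$-mean at most $1+p_+$.

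Along the characteristic of $F$, with measure $\Q$, we write $G^p_s=G^p(t+s,\ell_s,Y_s)$. Then $G^p_s=K_s+pL_s$. Under $\Q$, the process $G^p_s-G^p_0-\frac12D^p_s$ is a continuous martingale with bracket at most $CD^p_s$, where
\[
D^p_s=\int_0^s\left(|\theta^1-\vt^1_p(Y)|^2+p|\theta^2-\vt^2_p(Y)|^2\right)dt .
\]
The exponential martingale inequality gives a random variable $\zeta^p\geq0$ such that
\begin{equation}\label{alongQ}
\tfrac14D^p_s-\zeta^p\leq G^p_s-G^p_0\leq\tfrac34D^p_s+\zeta^p\ \text{ for all }s,\qquad \Q[\zeta^p\geq a]\leq2e^{-ca}.
\end{equation}

The next lemma says that, up to a bounded error, an element of $\cS$ is supported from below at every point by a homothetic profile. Here the infinite horizon is essential.

\begin{Lemma}\label{lemSupport}
Let $F\in\cS$. For every $(t,w)$ there is $q=q(t,w)\in J$, monotone in $w$, such that
\[
G^q(s,w',y')\geq G^q(t,w,y)-C(1+|y|+|y'|)\qquad\text{for all }s\leq t,\ w',\ y,\ y'.
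\]
\end{Lemma}
\begin{proof}
{\it Step 1.} Fix $t$, $p\in J$, and $w_1<w_2<w_3$. On a product space, let $(\ell',Y')$ be the characteristic of $F$ from $(t,w_2,0)$, and let $(\ell^p,Y)$ be an independent characteristic of $F^p$ from $(t,0,0)$, each under its own measure. By Lemma \ref{lemBounds}, $v=\ell'-\ell^p$ has bounded drift and volatility. Let $\tau$ be its exit time from $(w_1,w_3)$. We claim that
\begin{equation}\label{exit}
\tau<\infty\quad\text{and}\quad\E\left[|Y_\tau|^2+|Y'_\tau|^2\right]\leq C .
\end{equation}

By Lemma \ref{lemPower} and the compactness of $J$, we have $|\Pi\sigma_p|\geq c$ on a ball with center $y_*$ and radius $\delta_0$, where $|y_*|\leq C$ and $\delta_0\geq c$. Let $\chi(y)=\frac12\log(1+|y-y_*|^2)$. Then $\cL_p\chi$ is bounded, and $\cL_p\chi\leq-b_0/2$ outside a concentric ball of radius $\delta_1\in[\delta_0,C]$. Put $v^\pm=\pm v-M\chi(Y)$. For a large constant $M$, these processes have drift at least $1$ when $|Y-y_*|\geq\delta_1$, and volatility at least $1$ when $\delta_0\leq|Y-y_*|\leq\delta_1$. When $|Y-y_*|\leq\delta_0$, their volatility is at least $|\Pi\sigma_p(Y)|\geq c$, because $\Pi\kappa^\top=0$. Hence, for a large constant $\gamma$, the process
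\[
\Psi=e^{\gamma(v^+-w_3)}+e^{\gamma(v^-+w_1)}
\]
has drift between $\Psi$ and $C\Psi$ and volatility at most $C\Psi$. As $\Psi\leq2$ on $[0,\tau]$, we get $\E\int_0^\tau\Psi\,ds\leq2$. Since $Y$ is recurrent, this implies $\tau<\infty$.

Let $S=1+|Y|^2+|Y'|^2$ and $\nu\geq1+\gamma M/2$. By Assumption \ref{asMarket}, the drift of $\Psi S^\nu$ is at most $\Psi S^\nu(C-2\nu b_0+C_\nu S^{-1/2})$. We fix $\nu$ so large that this is at most $C\Psi$. Then $\E[\Psi_\tau S_\tau^\nu]\leq C$. As $\Psi_\tau\geq cS_\tau^{-\gamma M/2}$, we obtain \eqref{exit}.

{\it Step 2.} We have $\ell'_\tau=w_i+\ell^p_\tau$ for $i=1$ or $i=3$. The value of $G^p$ at $(t+\tau,\ell'_\tau,Y'_\tau)$ is bounded from below by \eqref{alongQ}. Its value at $(t+\tau,w_i+\ell^p_\tau,Y_\tau)$ is bounded from above by \eqref{alongP}. The two values differ by at most $C|Y_\tau-Y'_\tau|$. Taking expectations and using \eqref{exit}, we get
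\[
G^p(t,w_2,0)\leq\max\big(G^p(t,w_1,0),G^p(t,w_3,0)\big)+C .
\]
Take for $p$ the slope of the chord of $F(t,\cdot,0)$ over $[w_1,w_3]$. We see that $F(t,\cdot,0)$ exceeds each of its chords, and hence its convex envelope, by at most $C$. Let $q=q(t,w)$ be the right derivative of this envelope. It lies in $J$, since its limits at $\pm\infty$ do. Then $G^q(t,w',y')\geq G^q(t,w,0)-C(1+|y'|)$ for all $w'$ and $y'$. To pass to $s<t$, take the $\Q^q$-expectation in \eqref{alongP}, started from $(s,w',y')$ and run until time $t$.
\end{proof}

\subsection{The long-run risk tolerance}
Let $t_j=2^j-1$, $j\geq0$.

\begin{Lemma}\label{lemType}
Consider the characteristic of $F\in\cS$ from $(0,w,y)$, and put $q_j=q(t_{j+1},\ell_{t_{j+1}})$. There is a $J$-valued random variable $p_\infty$ such that, for all $j\geq1$,
\begin{equation}\label{rates}
\E^\Q\left[2^j|q_j-p_\infty|^2+2^{-j/2}|\ell_{t_j}-t_j\Lambda'(p_\infty)|+\big(G^{q_j}_{t_j}-G^{q_j}_{t_{j+1}}\big)^+\right]\leq C_{w,y}.
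\end{equation}
Further, $\Q$-a.s.,
\begin{equation}\label{limits}
\lim_{t\to\infty}\frac{\ell_t}t=\Lambda'(p_\infty),\qquad\lim_{t\to\infty}\frac1t\int_0^t|\theta_s-\vt_{p_\infty}(Y_s)|^2ds=0 .
\end{equation}
\end{Lemma}
\begin{proof}
We write $O(1)$ for random variables whose $L^1(\Q)$ norms are at most $C_{w,y}$. Let
\[
\Gamma_j(p)=\xi_{t_{j+1}}-\xi_{t_j}-p(\ell_{t_{j+1}}-\ell_{t_j})+2^j\Lambda(p),\qquad p\in J'.
\]
Then $c2^j\leq\Gamma_j''\leq C2^j$ and $\sup_{p}|\Gamma_j(p)-(G^p_{t_{j+1}}-G^p_{t_j})|=O(1)$. Let $\hat p_j$ minimize $\Gamma_j$ over $J'$, and put $a_j=\Gamma_j(\hat p_j)^-$ and $d_j=2^j|\hat p_j-\hat p_{j-1}|^2$.

Lemma \ref{lemSupport} gives $\Gamma_j(q_j)\leq O(1)$ and $\Gamma_{j-1}(q_j)+\Gamma_j(q_j)\leq O(1)$. Since $\Gamma_i(p)\geq-a_i+c2^i|p-\hat p_i|^2$, we obtain
\begin{equation}\label{dj}
2^j|q_j-\hat p_j|^2+d_j\leq C_1(a_{j-1}+a_j)+O(1).
\end{equation}

For $i\in\mathbb Z$, let $p(i)$ be the point of $J'$ nearest to $\hat p_{j-1}+i2^{-j/2}$. It is $\mathcal F_{t_j}$-measurable. Applying \eqref{alongQ} given $\mathcal F_{t_j}$ and summing the tail bounds over $i$, we get
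\[
\sup_{i\in\mathbb Z}\Big(G^{p(i)}_{t_j}-G^{p(i)}_{t_{j+1}}-\frac{i^2}{8C_1}\Big)\leq O(1).
\]
There is $i$ with $|i|\leq\sqrt{d_j}+1$ and $\Gamma_j(p(i))\leq\Gamma_j(\hat p_j)+C$. Indeed, if $\hat p_j$ is an interior point of $J'$, we use $\Gamma_j'(\hat p_j)=0$ and a nearest grid point. Otherwise, $\hat p_j$ is itself a grid point. Together with \eqref{dj}, this gives
\[
a_j\leq\frac{d_j}{4C_1}+O(1)\leq\frac{a_{j-1}+a_j}4+O(1),\quad\text{so that}\quad a_j\leq\frac{a_{j-1}}3+O(1).
\]
As $\theta$ is bounded, $a_0=O(1)$. Hence $a_j=O(1)$ for all $j$, which bounds the third term in \eqref{rates}. By \eqref{dj}, $\hat p_j$ and $q_j$ converge in $L^2(\Q)$ at the rate $2^{-j/2}$ to a limit $p_\infty\in J$. This bounds the first term.

If $\hat p_j$ is an endpoint of $J'$, then $\frac{p_-}2|\Gamma'_j(\hat p_j)|\leq\Gamma_j(q_j)-\Gamma_j(\hat p_j)\leq O(1)$. So $\Gamma_j'(\hat p_j)=O(1)$ in every case, and $\ell_{t_{j+1}}-\ell_{t_j}=2^j\Lambda'(p_\infty)+2^{j/2}O(1)$. Summation over $j$ completes the proof of \eqref{rates}.

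By the Borel-Cantelli lemma, $q_j\to p_\infty$ and $\ell_{t_j}/t_j\to\Lambda'(p_\infty)$ a.s. We now use the identity
\begin{equation}\label{diffG}
G^p_t-G^{p'}_t=(p'-p)\ell_t+(\Lambda(p)-\Lambda(p'))t+f_{p'}(Y_t)-f_p(Y_t).
\end{equation}
By Lemma \ref{lemSupport}, $G^{q_j}_{t_{j+1}}\leq C_{w,y}+C|Y_{t_{j+1}}|$. So \eqref{diffG} with $p'=q_j$ gives $\limsup_jG^p_{t_j}/t_j\leq C|p-p_\infty|^2$. Since $D^p$ is nondecreasing, \eqref{alongQ} implies that a.s., for all rational $p\in J'$,
\[
\limsup_{t\to\infty}\frac{D^p_t+|G^p_t|}t\leq C|p-p_\infty|^2 .
\]
Letting $p\to p_\infty$ gives the second limit in \eqref{limits}. For the first, divide \eqref{diffG} by $(p'-p)t$, with rational $p<p_\infty<p'$, let $t\to\infty$, and then let $p'-p\to0$.
\end{proof}

For a normalized $F\in\cS$ and its characteristic from $(0,0,0)$, we denote by $m_F$ the law of $p_\infty$ under $\Q$.

\section{Classification}\label{secClass}
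\subsection{Uniqueness}
Let $F\in\cS$, $A\geq1$, and $p\in J$. We call $(w,y)$ \emph{$(A,p)$-regular at stage $j$} if $|y|\leq A$, $|w-t_j\Lambda'(p)|\leq A2^{j/2}$, and there is $q\in J$ with $|q-p|\leq A2^{-j/2}$ and
\begin{equation}\label{regular}
G^q(s,w',y')\geq G^q(t_j,w,y)-A(1+|y'|)\qquad\text{for all }s\leq t_{j+1},\ w',\ y'.
\end{equation}
By Lemmas \ref{lemSupport} and \ref{lemType}, along a characteristic started at time $0$,
\begin{equation}\label{mostRegular}
\begin{gathered}
(\ell_{t_j},Y_{t_j})\text{ is $(A,p_\infty)$-regular at stage $j$ on an event}\\
\text{whose $\Q$-probability tends to $1$ as $A\to\infty$, uniformly in $j$.}
\end{gathered}
\end{equation}
We first show that characteristics from two regular points can meet without leaving prescribed sets of large probability.

\begin{Lemma}\label{lemMeet}
For every $A$ there are $\eps>0$ and $j_0$ with the following property. Let $j\geq j_0$, and let $(w,y)$ and $(w',y')$ be $(A,p)$-regular at stage $j$. Let $(\ell,Y)$ and $(\ell',Y')$ be the characteristics from $(t_j,w,y)$ and $(t_j,w',y')$, with measures $\Q$ and $\Q'$. If $S,S'\in\mathcal F_{2^j}$ satisfy $\Q[S]\geq1-\eps$ and $\Q'[S']\geq1-\eps$, then
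\[
(\ell_s,Y_s)(\omega)=(\ell'_s,Y'_s)(\omega')\qquad\text{for some }\omega\in S,\ \omega'\in S',\ s\leq2^j.
\]
\end{Lemma}
\begin{proof}
Put $h=2^j$. We first couple the characteristics $\ell^p$ and $\ell'^p$ of $F^p$ from the two points. Until the factors meet, at a time $\tau$, we use Lemma \ref{lemErgodic}(i). Afterwards, we relate the driving Brownian motions by $dB'=(I-2\Pi)\,dB$. Since $\kappa\Pi=0$, the factors stay together, and
\[
d(\ell^p-\ell'^p)=2\,\Pi\sigma_p(Y)\cdot dB\qquad\text{on }[\tau,\infty).
\]
We have $\E\tau\leq CA$. By \eqref{lln} and Lemma \ref{lemPower}, with probability tending to one as $h\to\infty$, uniformly in $p$ and in the two points,
\[
\tau<h,\qquad|\ell^p_\tau-\ell'^p_\tau|\leq(2A+1)\sqrt h,\qquad\int_\tau^h|\Pi\sigma_p(Y)|^2ds\geq ch .
\]
Represent $\ell^p-\ell'^p$ after $\tau$ as a time-changed Brownian motion. By scaling, there is $\delta=\delta(A)>0$ such that, for large $j$, with probability at least $5\delta$,
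\begin{equation}\label{cross}
\ell^p-\ell'^p\text{ takes values above $\sqrt h$ and below $-\sqrt h$ on }[\tau,h].
\end{equation}

Next, let $K$ and $L$ be as in \eqref{alongP}, for the point $(t_j,w,y)$. Writing $G^p=G^q+F^q-F^p$ and using \eqref{regular}, we get
\[
K_h-K_0+rL_h\geq-C_A\left(1+|Y_h|+h^{-1/2}|\ell^p_h-w-\Lambda'(p)h|\right).
\]
By \eqref{clt} and \eqref{maximal}, the negative parts of $K_h-K_0$ and $L_h$ have $\Q^p$-means at most $C_A$. As $e^L$ is a supermartingale, we also have $\Q^p[\inf_{s\leq h}L_s\leq-2a,\ L_h\geq-a]\leq e^{-a}$. Thus, for some $M=M(A)$, the event
\[
E=\Big\{K_h-K_0+L_h\geq-M,\ \sup_{s\leq h}|L_s|\leq M\Big\}
\]
has $\Q^p$-probability at least $1-\delta$. On $E$, we have $|\ell-\ell^p|\leq M$ up to time $h$, and $d\Q/d\Q^p\geq e^{-M}$ on $\mathcal F_h$. With $\eps=\delta e^{-M}$, it follows that $\Q^p[E\cap S]\geq1-2\delta$. The same holds for the second point.

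So there is an outcome $(\omega,\omega')\in(E\cap S)\times(E'\cap S')$ of the coupling that satisfies \eqref{cross}. If $\sqrt h>2M$, then $\ell(\omega)-\ell'(\omega')$ changes sign on $[\tau,h]$, where the factors coincide.
\end{proof}

\begin{Lemma}\label{lemCone}
Let $F,\tilde F\in\cS$. For $i=1,2$, let $V^i=(K^i,L^i)$ compare the characteristics of $F$ and $\tilde F$ from $(0,w_i,y)$, and let $\Q^i$ and $p^i_\infty$ belong to the characteristic of $F$. Suppose that $V^i$ has a finite limit $\Q^i$-a.s. Let $\bar\Q$ be a probability measure on $\Omega\times\Omega$ whose marginals are absolutely continuous with respect to $\Q^1$ and $\Q^2$, and under which $p^1_\infty(\omega_1)=p^2_\infty(\omega_2)$. Then
\[
\eta\big(V^1_\infty(\omega_1)-V^2_\infty(\omega_2)\big)=0,\qquad\bar\Q\text{-a.s.}
\]
\end{Lemma}
\begin{proof}
Fix $\delta>0$. Let $S^i_j$ be the event that, on $[t_j,t_{j+1}]$, we have $|V^i-V^i_{t_j}|\leq\delta$ and both characteristics satisfy \eqref{charac}. Then $\Q^i[S^i_j]\to1$. Use \eqref{mostRegular} to choose $A$, then take $\eps$ from Lemma \ref{lemMeet}, and then a large $j$. With $\bar\Q$-probability at least $1-\delta$, the following hold for $i=1,2$: the point $(\ell^i_{t_j},Y_{t_j})(\omega_i)$ is $(A,p)$-regular at stage $j$, for the common value $p$ of $p^i_\infty(\omega_i)$, and
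\[
\Q^i[S^i_j|\mathcal F_{t_j}](\omega_i)\geq1-\eps,\qquad|V^i_\infty-V^i_{t_j}|(\omega_i)\leq\delta .
\]

By Lemmas \ref{lemFinite}(ii) and \ref{lemMeet}, the histories of $\omega_1$ and $\omega_2$ up to $t_j$ can be continued within $S^1_j$ and $S^2_j$ so that, at some time $s\in[t_j,t_{j+1}]$, they have the same factor and $\ell^1_s=\ell^2_s$. Then $\xi^1_s=\xi^2_s$. Since $\tilde F$ has slopes in $J$, there is $r\in J$ with
\[
K^1_s-K^2_s=\tilde\xi^1_s-\tilde\xi^2_s=r(\tilde\ell^1_s-\tilde\ell^2_s)=-r(L^1_s-L^2_s).
\]
So $V^1_\infty(\omega_1)-V^2_\infty(\omega_2)$ is within $4\delta$ of the closed set $\{\eta=0\}$. Let $\delta\to0$.
\end{proof}

\begin{Lemma}\label{lemUnique}
If $F,\tilde F\in\cS$ are normalized and $m_F=m_{\tilde F}$, then $F=\tilde F$.
\end{Lemma}
\begin{proof}
Compare the characteristics from $(0,0,0)$, so that $K_0=L_0=0$.

{\it Step 1: the measures are equivalent.} Let $H=\tilde F-F$. Applying \eqref{star} in both directions, we get, for some $J$-valued $r$ and $\tilde r$,
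\begin{equation}\label{Hrep}
H(t,\ell_t,Y_t)=K_t+rL_t,\qquad H(t,\tilde\ell_t,Y_t)=K_t+\tilde rL_t .
\end{equation}
Suppose that $(w,y)$ and $(\tilde w,\tilde y)$ are $(A,p)$-regular at stage $j$ for $F$ and $\tilde F$, respectively. We evaluate \eqref{regular} for each point at the other one, with $s=t_j$, and add:
\[
H(t_j,w,y)-H(t_j,\tilde w,\tilde y)\geq(\tilde q-q)(w-\tilde w)-CA^2\geq-CA^2 .
\]
Since $m_F=m_{\tilde F}$, we can couple $\Q$ and $\tilde\Q$ so that the long-run risk tolerances agree. By \eqref{maximal}, the second expression in \eqref{Hrep} is bounded from below in $\tilde\Q$-probability, uniformly in $t$. By \eqref{mostRegular} and the last display, the first expression is bounded from below in $\Q$-probability along $(t_j)$.

Under $\Q$, the processes $K$ and $L$ are bounded from above and converge in $[-\infty,\infty)$. Therefore their limits are finite. By symmetry, the same is true under $\tilde\Q$. Hence $\tilde\Q\sim\Q$ on $\mathcal F_\infty$, with density $e^{K_\infty+L_\infty}$. As $\ell-\tilde\ell=L$ is bounded, \eqref{limits} gives $\tilde p_\infty=p_\infty$. The equality of the laws now reads
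\begin{equation}\label{condOne}
\E^\Q\left[e^{K_\infty+L_\infty}\,\big|\,p_\infty\right]=1 .
\end{equation}

{\it Step 2: the characteristics coincide.} Let $(K'_\infty,L'_\infty)$ be a conditionally independent copy of $(K_\infty,L_\infty)$ given $p_\infty$. By Lemma \ref{lemCone}, $K_\infty-K'_\infty=-r(L_\infty-L'_\infty)$ with $r\in J$. Thus $e^{K_\infty}$ and $e^{L_\infty}$ have nonpositive conditional covariance. By \eqref{condOne}, their conditional means $a$ and $a'$ satisfy $aa'\geq1$, and so $a+a'\geq2$. But $\E^\Q a\leq1$ and $\E^\Q a'\leq1$. Therefore $a=a'=1$, and the conditional covariance is zero. This forces $K_\infty=K'_\infty$ and $L_\infty=L'_\infty$, whence $e^{K_\infty}=a=1$ and $e^{L_\infty}=a'=1$. So $\tilde\Q=\Q$ and $\tilde\theta=\theta$.

{\it Step 3: the profiles coincide.} Fix $t>0$. The law of $Y_t$ has full support. By Step 2 and conditioning, for every $y$ in a dense set there is $w_1$ such that $F$ and $\tilde F$ have the same characteristic from $(t,w_1,y)$. Let $w_2$ be arbitrary. We shift time so that $t=0$, and use the notation of Lemma \ref{lemCone}. Then $V^1\equiv0$.

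Consider the characteristics of one and the same profile from $(0,w_1,y)$ and $(0,w_2,y)$. For them, $\eta(K,L)\equiv0$ by \eqref{star}. Under either of their measures, the one-sided bounds \eqref{maximal} therefore become two-sided, and $K$ and $L$ have finite limits. So these measures are equivalent, and the long-run risk tolerances agree.

We apply this to $F$ and to $\tilde F$. It follows that $\Q^1\sim\Q^2\sim\tilde\Q^2$, that $p^1_\infty=p^2_\infty$, and that $V^2$ has a finite limit. Lemma \ref{lemCone}, with $\bar\Q$ concentrated on the diagonal, gives $\eta(V^2_\infty)=0$. Letting $T\to\infty$ in \eqref{stab1}, we get $K^2_0=0$. This says that the two profiles agree at $(t,w_2,y)$. By continuity, $F=\tilde F$.
\end{proof}

\subsection{Existence}
\begin{Lemma}\label{lemExist}
Let $m=\sum_{i=1}^Im_i\delta_{p_i}$ be a probability measure on $J$. Then $m=m_F$ for some $F\in\cS$ that is a limit of normalized elements of $\cS_{T_j}$ with $T_j\to\infty$.
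\end{Lemma}
\begin{proof}
We may suppose that all $m_i>0$. Fix $T\geq1$. For $a$ in the unit simplex of $\R^I$, consider the element of $\cS_T$ with terminal profile $\Phi_a(w)=\log\sum_ia_ie^{p_iw}$, and its characteristic from $(0,0,0)$. The random variables $\varpi_i=a_ie^{p_i\ell_T-\xi_T}$ add up to one. The map $a\mapsto(\E^\Q\varpi_i)_{i\leq I}$ is continuous by \eqref{star} and Lemmas \ref{lemStab} and \ref{lemEnergy}. It sends each face of the simplex into itself, so it is onto, by a standard corollary of Brouwer's theorem. We choose $a$ with $\E^\Q\varpi_i=m_i$ for all $i$. We then multiply $a$ by a constant so that $\xi_0=0$, which does not change $\ell$, $\Q$, or $\varpi$.

On an extension of the space, let $\iota$ be a random index with $\Q[\iota=i|\mathcal F_T]=\varpi_i$. Then $p_\iota$ has law $m$, and $\E^\Q[-\log\varpi_\iota]\leq\log I$. We have $G^{p_i}(T,\cdot,y)\geq\log a_i+\Lambda(p_i)T-C|y|$ and $G^{p_i}(0,0,0)=0$. So \eqref{alongP} gives $\log a_i+\Lambda(p_i)T\leq C$, and
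\[
G^{p_i}_T=\log a_i+\Lambda(p_i)T-\log\varpi_i-f_{p_i}(Y_T)\leq C(1+|Y_T|)-\log\varpi_i .
\]
Let $1\leq t\leq T$ and $\eps=p_-/(2\sqrt t)$. By \eqref{alongQ},
\[
G^{p_i}_t\leq3G^{p_i}_T+4\zeta^{p_i},\qquad G^{p_i\pm\eps}_t\geq-\zeta^{p_i\pm\eps}.
\]
We substitute these bounds into \eqref{diffG} and set $i=\iota$. This gives
\[
\E^\Q\left|\ell_t/t-\Lambda'(p_\iota)\right|\leq C_I/\sqrt t,
\]
where $C_I$ does not depend on $T$. Let $T\to\infty$ along a sequence given by Lemma \ref{lemCompact}, and let $F$ be the limit. For its characteristic, the law of $\ell_t/t$ is within $C_I/\sqrt t$ of the image of $m$ under $\Lambda'$, in the Wasserstein distance of order one. As $\Lambda'$ is strictly increasing, \eqref{limits} gives $m_F=m$.
\end{proof}

\subsection{The main theorem}
Let $\mathcal U(J)$ be the set of equivalence classes of FPPs in factor form that satisfy Assumption \ref{asU}. We give it the topology of locally uniform convergence of normalized profiles. Recall that $\pi_p$ is the optimal portfolio of the homothetic criterion with relative risk tolerance $p$.

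\begin{Theorem}\label{thmMain}
Let Assumption \ref{asMarket} hold, and let $J\subset(0,\infty)$ be a compact interval.
\begin{enumerate}
\item[(i)] Let $U\in\mathcal U(J)$, $X_0=1$, and $Y_0=0$. There is a bounded portfolio $\pi$, with wealth $X$, that is optimal for every horizon. The process $X_tU_x(t,X_t,Y_t)/U_x(0,1,0)$ is the density process of a probability measure $\Q$, and there is a $J$-valued random variable $p_\infty$ such that, $\Q$-a.s.,
\[
-\frac1t\log U_x(t,X_t,Y_t)\to\Lambda'(p_\infty),\qquad\frac1t\int_0^t|\pi_s-\pi_{p_\infty}(Y_s)|^2ds\to0 .
\]
\item[(ii)] The map that sends $U$ to the law of $p_\infty$ under $\Q$ is a homeomorphism of $\mathcal U(J)$ onto the set of probability measures on $J$, with the weak topology.
\item[(iii)] The normalized profiles of the elements of $\mathcal U(J)$ are exactly the locally uniform limits of normalized elements of $\cS_{T_j}$ with $T_j\to\infty$.
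\end{enumerate}
\end{Theorem}

\begin{Remark}
The map in (ii) does not depend on $J$. Letting $J$ vary, we obtain a bijection with all compactly supported probability measures $m$ on $(0,\infty)$, and the smallest admissible $J$ is the convex hull of the support of $m$. In particular, $U$ is homothetic if and only if $m$ is a Dirac measure. If $\lambda$ is constant, the profile associated with $m$ is
\[
F(t,w,y)=\log\int\exp\left(pw-\tfrac12p(p-1)|\lambda|^2t\right)m(dp),
\]
because then $Z=e^{-n}$ and $\Q=\int\Q^p\,m(dp)$. This is the Widder representation of \cite{MZ10} and \cite{BRT09}. In general, we have no closed formula for $F$, and we do not prove that $F(0,\cdot,\cdot)$ alone determines $m$.
\end{Remark}

\begin{Remark}
The condition $\lambda\not\equiv0$ cannot be dropped, since for $\lambda\equiv0$ every deterministic utility is an FPP. Neither can the uniformity in $t$ in Assumption \ref{asU}. For example, let $k=1$, $b(y)=-y$, $\kappa_1=0$, $\kappa_2=1$, and let $\lambda$ be constant. Multiplying a power criterion by $\exp(e^ty-e^{2t}/4)$ gives another FPP, for which $t^{-1}\log U_x(t,X_t,Y_t)\to\infty$ under $\Q$.
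\end{Remark}

\begin{proof}[Proof of Theorem \ref{thmMain}]
By Lemmas \ref{lemFinite} and \ref{lemConverse}, $\mathcal U(J)$ is identified with the set of normalized elements of $\cS$, and the characteristics are optimal for every horizon. Item (i) follows from Lemmas \ref{lemBounds} and \ref{lemType}.

By Lemma \ref{lemCompact}, $\mathcal U(J)$ is compact, and for each $j\geq1$ the law of $\ell_{t_j}/t_j$ under $\Q$ depends continuously on $F$. By \eqref{rates}, these laws converge, uniformly in $F$, to the image of $m_F$ under $\Lambda'$. Since $\Lambda''>0$, the map $F\mapsto m_F$ is continuous. It is injective by Lemma \ref{lemUnique}. Its range is compact and, by Lemma \ref{lemExist}, contains all finitely supported measures, so it is onto. A continuous bijection between compact metric spaces is a homeomorphism, which proves (ii).

The set of limits in (iii) is closed and, by Lemma \ref{lemCompact}, is contained in $\mathcal U(J)$. By Lemma \ref{lemExist} and (ii), it is dense in $\mathcal U(J)$. This proves (iii).
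\end{proof}

\end{document}
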